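\documentclass[12pt,sort&compress]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\upshape\bfseries Remark}
\newtheorem{example}[theorem]{\upshape\bfseries Example}

\providecommand{\C}{}
\renewcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand*{\qi}{\mathbf{i}}
\newcommand*{\qj}{\mathbf{j}}
\newcommand*{\qk}{\mathbf{k}}
\newcommand*{\ci}{\mathrm{i}}
\newcommand*{\Cj}[1]{{#1}^\ast}
\renewcommand{\vec}[1]{\mathbf{#1}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

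\begin{document}

\begin{frontmatter}

\title{Simple Poles and the Existence of\\
Non-Polynomial Rational Pythagorean Hodograph Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of the criterion of Kalkan, Scharler,
  Schröcker and Šír for the existence of a non-polynomial rational Pythagorean
  hodograph curve with prescribed tangent directions and denominator. If the
  criterion fails, a suitable coordinate of the hodograph of such a curve would
  have a simple pole, which no derivative has. If it holds, a known finite sum
  provides a solution. One product identity replaces the factorization theory of
  quaternion polynomials. The proof needs no linear recursions, partial fraction
  decomposition or distinction of cases.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

A rational parametric curve has a Pythagorean hodograph (PH) if the squared
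length of its derivative is the square of a rational function. Its tangents can
then be normalized without radicals, which makes such curves useful for the
design of rational motions.

Polynomial PH curves go back to Farouki and Sakkalis
\cite{farouki90,farouki94}. In space they are obtained by integrating
$\lambda\vec F$, where $\lambda$ is a real polynomial and
$\vec F = \mathcal A\qi\Cj{\mathcal A}$ for a quaternion polynomial $\mathcal A$
\cite{choi02,farouki08}. For rational $\lambda$ the integral may contain
logarithms. Rational PH curves were therefore first constructed as envelopes, of
lines in \cite{pottmann95} and of osculating planes in \cite{farouki11,kozak14}.

Kalkan, Scharler, Schröcker and Šír \cite{kalkan22} prescribed both $\mathcal A$
and the denominator $\alpha$ of the curve. Their main result
\cite[Theorem~4.6]{kalkan22} says that a non-polynomial curve exists precisely
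if, at some root of $\alpha$ of multiplicity $n$, the first $n+1$ Taylor
coefficients of $\vec F$ are linearly dependent. They proved it by elimination in
a linear system for the numerator, separately for $n = 1$, $n = 2$ and $n \ge 3$.
That system is studied further in \cite{schroecker-pfd}.

The simplest argument known to us is due to Schröcker and Šír. Extending an idea
of \cite{farouki19}, they decompose $\lambda$ into partial fractions, compute the
residues of $\lambda\vec F$ at all poles, and use that the integral is rational
if and only if these residues vanish \cite{schroecker-opt}. In
\cite[Section~3.2]{schroecker-paths} they deduce the analogous criterion for
curves with rational arc length and note that the argument adapts to any
dimension. Both approaches need to know that $\vec F$ has no complex zeros. For
this, \cite{kalkan22,schroecker-paths} appeal to a result on real factors of
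products of quaternion polynomials \cite[Proposition~2.1]{cheng16}, which
\cite{kalkan22} combines with the uniqueness of linear factors. Common factors of
the coordinates of $\vec F$ are also treated in \cite{farouki16,dospra18}.

We simplify two of the three steps of this argument. For necessity, we neither
decompose nor expand $\lambda$. We project the curve onto one well-chosen axis
and compare the order of a pole with the order of a zero. Of the residue
criterion, only the fact that a derivative has no simple pole remains. The
absence of zeros of $\vec F$ is read off from the one-line identity
\eqref{eq:product}. For the third step, sufficiency, we claim no new idea. We
write the curves of \cite[Equation~(8)]{schroecker-opt} as a single sum, check it
by differentiation, and take real and imaginary parts as in
\cite[Lemma~4.5]{kalkan22}. None of the cited results is assumed in the proof.

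Section~\ref{sec:preliminaries} fixes notation. In Section~\ref{sec:framing} we
pass from motions to curves and show that $\vec F$ has no zeros. The criterion is
proved in Section~\ref{sec:existence} and illustrated in
Section~\ref{sec:examples}.

\section{Preliminaries}
\label{sec:preliminaries}

We write $\HH$ for the skew field of quaternions and $\Cj{\mathcal Q}$ for the
conjugate of $\mathcal Q$. The \emph{vectorial} quaternions, spanned by $\qi$,
$\qj$, $\qk$, are identified with $\R^3$. The indeterminate $t$ of $\HH[t]$
commutes with all coefficients. A vectorial polynomial is thus a triple of real
polynomials, and its value at $z \in \C$ lies in $\C^3$. The complex unit $\ci$
is kept distinct from the quaternion~$\qi$.

\begin{definition}
  A polynomial $\mathcal A \in \HH[t]$ is \emph{reduced with respect to $\qi$} if
  it has no non-constant right factor with coefficients in $\R + \R\qi$. This
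  includes having no non-constant real factor.
\end{definition}

Let $\eps$ be a central element with $\eps^2 = 0$. A \emph{motion polynomial}
\cite{hegedus13} is an expression $\mathcal P + \eps\mathcal D$ with
$\mathcal P$, $\mathcal D \in \HH[t]$, $\mathcal P \neq 0$ and
$\mathcal P\Cj{\mathcal D} + \mathcal D\Cj{\mathcal P} = 0$. It represents a
rigid body motion under which the origin has the trajectory
$\vec r = (\mathcal P\Cj{\mathcal D} - \mathcal D\Cj{\mathcal P})/
(\mathcal P\Cj{\mathcal P})$.

The order of a pole $z \in \C$ of a rational curve is the largest order that
occurs among its coordinates. A rational curve without poles is polynomial.
Differentiation raises the order of each pole by one and creates no new poles.
Hence \emph{the derivative of a rational function has no simple pole.}

\section{Framing Motions and Their Tangent Fields}
\label{sec:framing}

Fix non-zero polynomials $\alpha \in \R[t]$ and $\mathcal A \in \HH[t]$. The
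vectorial polynomial $\vec F \coloneqq \mathcal A\qi\Cj{\mathcal A}$ and the real
polynomial $\sigma \coloneqq \mathcal A\Cj{\mathcal A}$ satisfy
\begin{equation}
  \label{eq:pythagoras}
  F_1^2 + F_2^2 + F_3^2 = \vec F\Cj{\vec F} = \sigma^2.
\end{equation}

For $\vec b \in \HH[t]$, the polynomial
$\mathcal C = (\alpha + \eps\vec b)\mathcal A$ has
$\mathcal D\Cj{\mathcal P} = \alpha\sigma\vec b$ and
$\mathcal P\Cj{\mathcal P} = \alpha^2\sigma$. It is therefore a motion polynomial
exactly if $\vec b$ is vectorial, and then $\vec r = -2\vec b/\alpha$. As in
\cite{kalkan22}, we call $\mathcal C$ \emph{framing} if $\vec r'$ is parallel to
$\vec F$. The trajectories of the origin under these framing motions are thus the
real rational curves $\vec r$ for which
\begin{equation}
  \label{eq:solution}
  \alpha\vec r \text{ is polynomial}
  \quad\text{and}\quad
  \vec r' = \lambda\vec F \text{ for some rational function } \lambda.
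\end{equation}
By \eqref{eq:pythagoras}, all of them are PH curves.

\begin{lemma}
  \label{lem:no-zero}
  If $\mathcal A$ is reduced with respect to $\qi$, then $\vec F(z) \neq 0$ for
  all $z \in \C$.
\end{lemma}

\begin{proof}
  Suppose that $\vec F(z) = 0$. Then $\sigma(z) = 0$ by \eqref{eq:pythagoras}.
  Write $\mathcal A = \sum_k \mathcal A_k t^k$ and, for $g \in \HH$, put
  $\mathcal A(g) \coloneqq \sum_k \mathcal A_k g^k$. The quaternion
  $h \coloneqq \RE z + \qi\IM z$ has the powers $h^k = \RE(z^k) + \qi\IM(z^k)$,
  whence
  \begin{equation}
    \label{eq:product}
    \mathcal A(h)\,\bigl(\mathcal A(\Cj{h})\bigr)^\ast
    = \sum_{k,l} \mathcal A_k\, h^{k+l} \mathcal A_l^\ast
    = \RE\sigma(z) + \IM\vec F(z).
  \end{equation}
  The right-hand side vanishes, so $\mathcal A(g) = 0$ for $g = h$ or
  $g = \Cj{h}$. But then $\mathcal A = \sum_k \mathcal A_k(t^k - g^k)$ has the
  right factor $t - g$ and is not reduced.
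\end{proof}

\section{Existence of Non-Polynomial Trajectories}
\label{sec:existence}

We now state and prove the criterion. Linear dependence is meant over $\C$, and
Taylor coefficients beyond the degree of $\vec F$ are zero.

\begin{theorem}[{\cite[Theorem~4.6]{kalkan22}}]
  \label{th:main}
  Let $\alpha \in \R[t]$ be non-zero and let $\mathcal A \in \HH[t]$ be reduced
  with respect to $\qi$. The following statements are equivalent:
  \begin{enumerate}
  \item For some $\vec b \in \HH[t]$, the polynomial
    $(\alpha + \eps\vec b)\mathcal A$ is a framing motion polynomial that moves
    the origin along a non-polynomial rational PH curve.
  \item For some root $z \in \C$ of $\alpha$, of multiplicity $n$, the
    coefficients $\vec f_0, \ldots, \vec f_n$ of
    $\vec F = \mathcal A\qi\Cj{\mathcal A} = \sum_j \vec f_j(t-z)^j$ are linearly
    dependent.
  \end{enumerate}
  As the vectors $\vec f_j$ lie in $\C^3$, the dependence is automatic for
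  $n \ge 3$.
\end{theorem}

\begin{proof}
  $1 \Rightarrow 2$. Let $\vec r$ be a non-polynomial solution of
  \eqref{eq:solution}. It has a pole $z$ of some order $m \ge 1$, and $z$ is a
  root of $\alpha$ of multiplicity $n \ge m$. Suppose that
  $\vec f_0, \ldots, \vec f_n$ are independent. Since $\vec r' = \lambda\vec F$
  and $\vec F(z) = \vec f_0 \neq 0$, the function $\lambda$ has a pole of order
  $m+1$ at $z$. Choose a linear form $L$ on $\C^3$ that vanishes on
  $\vec f_0, \ldots, \vec f_{m-1}$ but not on $\vec f_m$. Then $L(\vec F)$ has a
  zero of order exactly $m$ at $z$, so the derivative
  \begin{equation*}
    L(\vec r)' = \lambda\,L(\vec F)
  \end{equation*}
  has a simple pole. This is impossible.

  $2 \Rightarrow 1$. Given a non-trivial relation
  $\sum_{k=0}^n c_k\vec f_k = 0$, form the finite sums
  \begin{equation}
    \label{eq:formula}
    \lambda \coloneqq \sum_{k=0}^n c_k (t-z)^{-k-1},
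    \qquad
    \vec r \coloneqq \sum_{k=0}^n \sum_{j \neq k}
    \frac{c_k\vec f_j}{j-k}\,(t-z)^{j-k}.
  \end{equation}
  Then $\vec r' = \lambda\vec F$, because the omitted terms with $j = k$ add up
  to $(t-z)^{-1}\sum_k c_k\vec f_k = 0$. No exponent in $\vec r$ is below $-n$,
  so $\alpha\vec r$ is polynomial. The curve $\vec r$ itself is not, since
  $\lambda$ has a pole at $z$ and $\vec F(z) \neq 0$ by Lemma~\ref{lem:no-zero}.
  As $\alpha$ and $\vec F$ are real, the real and the imaginary part of $\vec r$
  (for real $t$) both satisfy \eqref{eq:solution}, and at least one of them is
  not polynomial.
\end{proof}

\begin{remark}
  The word ``framing'' does not appear in the wording of
  \cite[Theorem~4.6]{kalkan22}. It is the standing assumption of that section and
  of the proof given there, and it is needed. Without it, $\vec b = \qi$ would
  yield the non-polynomial PH curve $-2\qi/\alpha$ for every non-constant
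  $\alpha$ and every~$\mathcal A$.
\end{remark}

\section{Examples and Observations}
\label{sec:examples}

We illustrate the two halves of the proof with data from
\cite[Section~5]{kalkan22}.

\begin{example}
  For $\mathcal A = t^2 - (\qi + \qj)t + \qk$ we have
  $\vec F = (t^4 - 1,\ 4t^2,\ 2t^3 - 2t)$. At $z = 0$ the third coordinate has a
  simple zero and the second has a double zero. A pole of $\vec r$ of order one
  or two at $0$ would thus give $r_3'$ or $r_2'$, respectively, a simple pole.
  Hence $\alpha = t^2$ admits only polynomial solutions.
\end{example}

\begin{example}
  Let $\mathcal A = t^2 - 1 + 3t\qi + 2\qj + \qk$ and $\alpha = t^2 + 1$. Here
  \begin{equation*}
    \vec F = (t^4 + 7t^2 - 4,\ 2t^2 + 12t - 2,\ -4t^2 + 6t + 4),
  \end{equation*}
  and at $z = \ci$ we find $\ci\vec f_0 + \vec f_1 = 0$. The function
  $\lambda = \ci(t-\ci)^{-1} + (t-\ci)^{-2}$ has the real part $-2/(t^2+1)^2$. Up
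  to a translation, the real part of the curve \eqref{eq:formula} is
  \begin{equation*}
    \frac{-2}{t^2+1}\,(t^3 - 4t,\ 6t^2 - 2t,\ 3t^2 + 4t).
  \end{equation*}
  This is a scaled copy of the cubic of \cite{kozak14} discussed in
  \cite[Example~5.4]{kalkan22}.
\end{example}

\begin{remark}
  \label{rem:orders}
  For reduced $\mathcal A$, the proof also tells which poles occur. A rational
  curve tangent to $\vec F$ with a pole of order exactly $m \ge 1$ at $z$ exists
  if and only if $\vec f_m \in \Span(\vec f_0, \ldots, \vec f_{m-1})$. Indeed, if
  this fails, the form $L$ exists. If it holds, we use \eqref{eq:formula} with
  $n = m$ and $c_m = 1$ and take the real or the imaginary part. Viewing $\vec F$
  as a parametric curve in the projective plane, the forbidden orders are thus
  the orders of contact of lines with this curve at $t = z$. They are $1$, $2$ at
  an ordinary point, $1$, $3$ at an ordinary inflection, and $2$, $3$ at an
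  ordinary cusp, in agreement with the examples of
  \cite[Section~3]{schroecker-opt}.
\end{remark}

\section{Conclusion}

The existence criterion for non-polynomial rational PH curves rests on an
alternative of linear algebra. Either the Taylor coefficients of $\vec F$ satisfy
a relation, which gives a solution by \eqref{eq:formula}, or linear forms
separate them, which excludes poles. Quaternions serve only to produce a real
polynomial field of Pythagorean type without complex zeros. The argument of
Section~\ref{sec:existence} therefore decides the existence of non-polynomial
solutions of \eqref{eq:solution} for any real polynomial field without complex
zeros, in any dimension. For the field
$\sigma + \vec F = \mathcal A(1+\qi)\Cj{\mathcal A}$ in $\R^4$ it gives the
criterion for curves with rational arc length in
\cite[Theorem~3.1]{schroecker-paths}.

\end{document}
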